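\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\title{On lifting endomorphisms of the tails of a power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Th}{\operatorname{Th}}
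\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tails}[1]{{#1}^{\kappa}/{\sim}}

\begin{document}

\keywords{endomorphism, reduced power, slender group, lifting, constructibility}
\subjclass[2020]{20K25, 20K30, 03E35, 03E45}

\begin{abstract}
Let $\sim$ denote eventual equality on $\Z^{\kappa}$. Corson and Shelah used an inaccessible $\kappa$ with $2^{\kappa} = \kappa^+$ to build an idempotent endomorphism of $\tails{\Z}$ which is not induced by an endomorphism of $\Z^{\kappa}$. We show that ZFC provides no such example at any uncountable regular cardinal. It is consistent that, for all of these cardinals at once and for every countable slender group in place of $\Z$, each endomorphism of the quotient is induced by a row-finite matrix. In the constructible universe the same holds at every regular cardinal strictly between $\aleph_1$ and the first inaccessible.
\end{abstract}

\maketitle

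\section{Introduction}

An endomorphism which respects a congruence passes to the quotient, and it is natural to ask whether the quotient has any other endomorphisms. We study this question for the tails of a power of an abelian group.

Fix an infinite regular cardinal $\kappa$ and an abelian group $A$. For $a, b \in A^{\kappa}$ let $a \sim b$ mean that $a$ and $b$ differ in fewer than $\kappa$ coordinates, and let $p_{\sim}$ be the quotient map. We say that $\mathcal{E} \in \End(\tails{A})$ \emph{lifts} if some $\Delta \in \End(A^{\kappa})$ completes a commutative square

$$\xymatrix{A^{\kappa} \ar[r]^{\Delta} \ar[d]^{p_{\sim}} & A^{\kappa} \ar[d]^{p_{\sim}} \\ \tails{A} \ar[r]^{\mathcal{E}} & \tails{A}}$$

\noindent The groups of interest are the \emph{slender} ones: those $A$ for which each homomorphism $\Z^{\omega} \rightarrow A$ vanishes on all but finitely many unit vectors. They include $\Z$, $\Z[\frac{1}{2}]$ and the free abelian groups.

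\begin{example}
For $\kappa = \aleph_0$ the group $\tails{\Z}$ has a summand isomorphic to $\mathbb{Q}$, and a projection onto it does not lift \cite[Example 1]{CS}. This is a theorem of ZFC.
\end{example}

For uncountable $\kappa$ there is no such summand. Corson and Shelah \cite[Corollary 1.1]{CS}, adapting a method of Shelah and Stepr\=ans \cite{ShSt}, nevertheless obtained a projection of $\tails{A}$ which does not lift. They assume that $\kappa$ is an inaccessible below every measurable, that $2^{\kappa} = \kappa^+$, and that $A \neq 0$ is slender with $|A| < \kappa$. This leaves the basic question open: does ZFC alone give an example at \emph{some} uncountable regular cardinal?

The question is not simply one about the Boolean algebra $\Po(\kappa)/[\kappa]^{<\kappa}$. A map of groups can spread a single coordinate over infinitely many others, as in the next example.

\begin{example}\label{diffuse}
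Assume CH, and write $\Z^{\omega}$ as an increasing union of countable subgroups $P_y$, $y < \omega_1$, each containing the unit vectors. Every $P_y$ is free, so there is a homomorphism $\varphi_y: P_y \rightarrow \Z$ which is nonzero on infinitely many unit vectors. The $\varphi_y$ define a homomorphism $\Z^{\omega} \rightarrow \Z^{\omega_1}/{\sim}$. Since $\Z$ is slender, it is not induced by a homomorphism into $\Z^{\omega_1}$.
\end{example}

We answer the question in the negative. Call $\Delta \in \End(A^{\kappa})$ a \emph{row-finite matrix} if
$$(\Delta a)(y) = \sum_{x < \kappa} e_{y, x}(a(x)),$$
where $e_{y, x} \in \End(A)$ and for each $y$ only finitely many $e_{y, x}$ are nonzero.

\begin{maintheorem}
If ZFC is consistent then so is ZFC together with the following statement. For every uncountable regular cardinal $\kappa$ and every countable slender group $A$, each endomorphism of $\tails{A}$ lifts to a row-finite matrix. For $\kappa \neq \aleph_2$ this is true of all slender $A$ with $|A| < \kappa$.
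\end{maintheorem}

So, granting the consistency of an inaccessible, it is independent of ZFC whether $\tails{\Z}$ has a non-liftable endomorphism for some uncountable regular $\kappa$. Above $\aleph_1$ no forcing is required.

\begin{theorem}\label{inL}
Assume $V = L$. Let $\kappa > \aleph_1$ be regular and smaller than every inaccessible, and let $A$ be slender with $|A| < \kappa$. Then each endomorphism of $\tails{A}$ lifts to a row-finite matrix.
\end{theorem}

Thus in $L$ the first inaccessible, if there is one, is exactly the first regular $\kappa > \aleph_1$ at which $\tails{\Z}$ has a non-liftable projection. We do not decide what happens in $L$ at $\aleph_1$, or at successor cardinals above an inaccessible. The lifting property also settles the structure of the projections.

\begin{corollary}\label{consequences}
In the model of the Main Theorem the following hold for every uncountable regular $\kappa$.
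\begin{enumerate}
\item Every nonzero direct summand of $\tails{\Z}$ is isomorphic to $\tails{\Z}$.
\item Every countably complete endomorphism of $\Po(\kappa)/[\kappa]^{<\kappa}$ has the form $[S] \mapsto [t^{-1}[S]]$ for some $t: \kappa \rightarrow \kappa$.
\end{enumerate}
\end{corollary}

The closest earlier work concerns automorphisms of $\Po(\kappa)/[\kappa]^{<\kappa}$. Nontrivial ones are constructed at inaccessibles in \cite{KS, PZ}. Triviality is deduced from Martin's Axiom by Larson and McKenney \cite{LM} and by Kellner, T\u{a}nasie and Shelah \cite{KTS}, who embed $\kappa$ in the Cantor set and separate sets of reals. We follow their idea at $\aleph_1$, but it cannot reach past the continuum. For larger $\kappa$ we show that a non-liftable endomorphism allows one to pass from any suitable ultrapower of a definable hull to a strictly shorter one, which is absurd. This requires the ultrapowers to be comparable. To retain comparability after forcing we code with branches through Suslin trees, a known technique (see for instance \cite{Ho}). The phenomenon of Example \ref{diffuse} is ruled out by Specker's argument \cite{Sp}, in the form using unbounded functions which is due to Blass \cite{Bl}.

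Section \ref{prelim} reduces lifting to a statement about supports of measures. In Section \ref{model} we build the model and treat $\aleph_1$, and Section \ref{descent} handles the larger cardinals.

\section{Some preliminaries}\label{prelim}

Standard set-theoretic facts can be found in \cite{J}. From \cite[Chapter 13]{Fu} we use two facts about a slender group $A$. It is torsion-free and $\bigcap_n n!A = 0$. Also, by a theorem of \L o\'s, if $\rho$ is below every measurable then each homomorphism $\Z^{\rho} \rightarrow A$ depends on only finitely many coordinates.

\begin{notation}
From now on $\kappa$ is uncountable and regular.
\begin{itemize}
\item A set is \emph{small} if it has cardinality less than $\kappa$, and \emph{almost all} means all but a small set.
\item For $a \in A^{\kappa}$ and $S \subseteq \kappa$, the element $a_S$ agrees with $a$ on $S$ and is zero elsewhere.
\item $\leq^*$ is eventual domination on $\omega^{\omega}$, and $\mathfrak{b}$, $\mathfrak{d}$ are the unbounding and dominating numbers.
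\item ZFC$^-$ is ZFC without the power set axiom (with collection).
\end{itemize}
\end{notation}

\begin{definition}
A function $\Theta: A^{\kappa} \rightarrow A^{\kappa}$ is an \emph{almost endomorphism} if $\Theta(a + b) \sim \Theta(a) + \Theta(b)$ for all $a, b$, and $\Theta(a) \sim 0$ whenever $a \sim 0$. We write $\Theta_y(a)$ for $\Theta(a)(y)$.
\end{definition}

Every endomorphism of $\tails{A}$ is induced by an almost endomorphism. Consider equations $\Theta_y(a + b) = \Theta_y(a) + \Theta_y(b)$, and equations $\Theta_y(a) = 0$ with $a \sim 0$. Since $\kappa$ is regular, any small set of these holds simultaneously for almost all $y$. We will use this without comment.

\begin{definition}
The pair $(\kappa, A)$ is \emph{admissible} if $A$ is slender, $|A| < \kappa$, and one of the following holds:
\begin{enumerate}[(a)]
\item $\kappa > 2^{\aleph_0}$; or
\item $A$ is countable, and $\kappa < \mathfrak{d}$ or $\kappa > \mathfrak{b}$.
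\end{enumerate}
\end{definition}

\begin{obs}\label{escape}
If $(\kappa, A)$ is admissible and $g_y \in \omega^{\omega}$ for $\kappa$ many indices $y$, then some strictly increasing $f$ has $f \nleq^* g_y$ for $\kappa$ many $y$. This is clear if $\kappa < \mathfrak{d}$. Otherwise $\kappa > \mathfrak{b}$, and we apply the pigeonhole principle to an unbounded family of size $\mathfrak{b}$.
\end{obs}

In the next two lemmas $(\kappa, A)$ is admissible and $\Theta$ is an almost endomorphism.

\begin{lemma}\label{specker}
Let $\{b_n\}_{n < \omega}$ be a sequence in $A^{\kappa}$ such that at each coordinate only finitely many $b_n$ are nonzero. Then for almost all $y$ the set $\{n : \Theta_y(b_n) \neq 0\}$ is finite.
\end{lemma}

\begin{proof}
If $\kappa > 2^{\aleph_0}$ then for almost all $y$ the map $u \mapsto \Theta_y(\sum_n u(n)b_n)$ is a homomorphism $\Z^{\omega} \rightarrow A$, and slenderness applies. So let $A = \{c_i\}_{i < \omega}$, and suppose that the conclusion fails on a set $Y$ of size $\kappa$.

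Fix $y \in Y$ for the moment and put $d_n = \Theta_y(b_n)$. For $r < \omega$ let $E_r$ be the finite set consisting of
\begin{itemize}
\item the elements $c_i - \sum_{n \leq r} l_n d_n$ with $i \leq r$ and $0 \leq l_n \leq (r!)^{r + 1}$; and
\item the elements $d_0, \ldots, d_{n'}$, where $n'$ is the first index above $r$ with $d_{n'} \neq 0$.
\end{itemize}
Choose an increasing $\varphi_y$ with $\varphi_y(r) > r$ such that $E_r \cap \varphi_y(r)!A \subseteq \{0\}$ for all $r$. If $f(m + 1) \leq \varphi_y(f(m))$ for all large $m$, then $f$ is eventually dominated by $m \mapsto \varphi_y^m(m)$. Hence Observation \ref{escape} gives a strictly increasing $f$ such that, for $\kappa$ many $y \in Y$, we have $f(m + 1) > \varphi_y(f(m))$ for infinitely many $m$.

Let $k_n = f(0)! \cdots f(n)!$ and $b = \sum_n k_n b_n$. Since $b - \sum_{n \leq m} k_n b_n \in k_{m + 1}A^{\kappa}$, almost all $y$ satisfy
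\begin{equation}\label{congruence}
\Theta_y(b) - \sum_{n \leq m} k_n \Theta_y(b_n) \in k_{m + 1}A \quad \text{for all } m.
\end{equation}
Take $y \in Y$ having both properties, and say $\Theta_y(b) = c_i$. Pick $m$ such that $r = f(m) \geq i$ and $f(m + 1) > \varphi_y(r)$. As $m \leq r$, the element displayed in (\ref{congruence}) lies in $E_r \cap \varphi_y(r)!A$, so it is zero. Let $n$ be the first index above $m$ with $d_n \neq 0$. Now (\ref{congruence}) at $n$ says that $k_n d_n \in k_{n + 1}A$. Therefore $d_n \in f(n + 1)!A \subseteq \varphi_y(r)!A$, although $d_n$ is a nonzero element of $E_r$.
\end{proof}

\begin{lemma}\label{tail}
Let $D_0 \supseteq D_1 \supseteq \cdots$ be subsets of $\kappa$ with empty intersection. Let $\mathcal{C} \subseteq A^{\kappa}$ be countable or satisfy $|\mathcal{C}|^{\aleph_0} < \kappa$. Then for almost all $y$ there is an $m$ such that $\Theta_y(b_{D_m}) = 0$ for all $b \in \mathcal{C}$.
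\end{lemma}

\begin{proof}
A failure at $y$ is witnessed by a countable subset of $\mathcal{C}$, so we may assume $\mathcal{C} = \{b^i\}_{i < \omega}$. Suppose that for $\kappa$ many $y$ there is a function $g_y$ such that, for each $m$, the index $i = g_y(m)$ has $\Theta_y(b^i_{D_m}) \neq 0$. Take $f$ as in Observation \ref{escape}. The family $\{b^i_{D_m} : m < \omega,\ i < f(m)\}$ contradicts Lemma \ref{specker}.
\end{proof}

We now isolate the obstruction to lifting. Let $\kappa = \mu^+$. The Cantor cube $2^{\mu}$ has only $\mu$ clopen sets. So for $a \in A^{\kappa}$ and $F: \kappa \rightarrow 2^{\mu}$, the function $U \mapsto \Theta_y(a_{F^{-1}[U]})$ is a finitely additive measure on the clopen sets for almost all $y$.

\begin{definition}
Let $K_y(a, F)$ be the set of $z \in 2^{\mu}$ each of whose neighborhoods includes a clopen $U$ with $\Theta_y(a_{F^{-1}[U]}) \neq 0$. A \emph{defect} for $(\kappa, A)$ is a tuple $(\Theta, a, F, g)$ in which $\Theta$ is an almost endomorphism, $a \in A^{\kappa}$, the map $F: \kappa \rightarrow 2^{\mu}$ is injective, and
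$$g(y) \in K_y(a, F) \setminus \im(F) \quad \text{for every } y < \kappa.$$
\end{definition}

The set $K_y(a, F)$ is closed. When the measure is additive, compactness shows that any clopen set which misses $K_y(a, F)$ has measure zero.

\begin{lemma}\label{criterion}
Suppose that $\kappa = \mu^+$, that $|A| < \kappa$, and that $(\kappa, A)$ has no defect. Then every endomorphism of $\tails{A}$ lifts to a row-finite matrix.
\end{lemma}

\begin{proof}
Let $\Theta$ be an almost endomorphism. For each $a$ and each injective $F$ we have $K_y(a, F) \subseteq \im(F)$ for almost all $y$. Otherwise we could enumerate the exceptions as $\{e(y)\}_{y < \kappa}$, and the functions $\Theta_{e(y)}$ would give a defect. Put $X_y(a, F) = F^{-1}[K_y(a, F)]$. Say that $F'$ \emph{refines} $F$ if it is obtained from $F$ by adding at most $\mu$ new coordinates. We identify the resulting cube with $2^{\mu}$.

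\medskip

\noindent \textbf{Step One.} \emph{If $F'$ refines $F$ then $X_y(a, F) \subseteq X_y(a, F')$ for almost all $y$.} Let $x \in X_y(a, F)$. The preimage in the larger cube of any clopen neighborhood of $F(x)$ meets $K_y(a, F')$. By compactness some point of $K_y(a, F')$ projects to $F(x)$. This point is $F'(x')$ for some $x'$, and $x' = x$ because $F$ is injective.

\medskip

\noindent \textbf{Step Two.} \emph{A small set $S$ is disjoint from $X_y(a, F)$ for almost all $y$.} Refine $F$ to $F'$ by adding the characteristic function of $S$. For almost all $y$, every clopen set on which the new coordinate is $1$ has measure zero. So $S$ misses $X_y(a, F')$, and Step One applies.

We will use the following consequence of regularity. Given $\kappa$ many countable sets $Z_y \subseteq \kappa$, if each small set misses almost all of them, then $\kappa$ many of them are pairwise disjoint.

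\medskip

\noindent \textbf{Step Three.} \emph{$X_y(a, F)$ is finite for almost all $y$.} If not, then for $\kappa$ many $y$ there are pairwise disjoint countably infinite sets $Z_y \subseteq X_y(a, F)$. Choose $c: \kappa \rightarrow \omega$ injective on each $Z_y$. Refine $F$ to $F'$ by adding the characteristic functions of the sets $\{x : c(x) \geq m\}$. For almost all of these $y$, the set $K_y(a, F')$ has points at which any given finitely many new coordinates are $1$. So it has a point at which all of them are $1$. Such a point is not in $\im(F')$, a contradiction.

\medskip

\noindent \textbf{Step Four.} Fix an injective $F$. By Step Three, for each $a$ and almost all $y$ there is a finitely supported $w^a_y: \kappa \rightarrow A$, with support $X_y(a, F)$, such that
\begin{equation}\label{weights}
\Theta_y(a_S) = \sum_{x \in S} w^a_y(x)
\end{equation}
whenever $S = F^{-1}[U]$ with $U$ clopen. A finitely supported function is determined by its sums over these sets. Hence any refinement of $F$ gives the same $w^a_y$ for almost all $y$. It follows that for \emph{each} $S \subseteq \kappa$, equation (\ref{weights}) holds for almost all $y$.

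For $c \in A$ let $\overline{c}$ be the constant function, and put $e_{y, x}(c) = w^{\overline{c}}_y(x)$. As $|A| < \kappa$, for almost all $y$ every $e_{y, x}$ is an endomorphism of $A$. Given $a$, apply (\ref{weights}) to both $a$ and $\overline{c}$ on the sets $a^{-1}[\{c\}] \cap F^{-1}[U]$. There are fewer than $\kappa$ pairs $(c, U)$, so for almost all $y$ we get
$$w^a_y(x) = e_{y, x}(a(x)) \quad \text{for all } x.$$

Suppose that $\{x : e_{y, x} \neq 0\}$ is infinite for $\kappa$ many $y$. This set is $\bigcup_{c \in A} X_y(\overline{c}, F)$. By Step Two, $\kappa$ many of these sets have pairwise disjoint infinite subsets $Z_y$. Choose $a$ with $e_{y, x}(a(x)) \neq 0$ for all $x \in Z_y$. Then $w^a_y$ has infinite support for $\kappa$ many $y$, which is impossible.

So after replacing a small set of rows by zero, $(e_{y, x})$ is a row-finite matrix $\Delta$. Taking $S = \kappa$ in (\ref{weights}) gives $\Delta a \sim \Theta(a)$ for every $a$.
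\end{proof}

\section{Construction of the model}\label{model}

The forcing has two ingredients. The first is a definable family of Suslin trees.

\begin{construction}\label{trees}
Work in $L$. A subtree of $2^{<\delta}$ is \emph{normal} if each node has two immediate successors and has extensions on all higher levels below $\delta$. For a limit $\delta < \omega_1$ let $\gamma(\delta)$ be the least $\gamma > \delta$ with $L_{\gamma} \prec L_{\omega_1}$.

Consider the triples $(c, T, t) \in L_{\gamma(\delta)}$ in which $T \subseteq 2^{<\delta}$ is normal and $t \in T$. Assign to each a cofinal branch $b(c, T, t)$ of $T$ through $t$, subject to the following requirement. For any finitely many distinct triples, the tuple of assigned branches meets every dense open subset of the product of their trees which lies in $L_{\gamma(\delta)}$. There are only countably many requirements, so such an assignment exists, and we take the $<_L$-least.

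For $B \subseteq \omega_1$ define a normal tree $T(B) \subseteq 2^{<\omega_1}$ with countable levels by recursion. At a limit $\delta$, let $T$ be the part already built. If $(B \cap \delta, T) \in L_{\gamma(\delta)}$ then level $\delta$ consists of the branches $b(B \cap \delta, T, t)$ for $t \in T$. Otherwise it consists of the $<_L$-least cofinal branch through each $t \in T$. Finally let $\{B_{\beta}\}_{\beta < \omega_2}$ list $\Po(\omega_1)$ in the order $<_L$, and put $T_{\beta} = T(B_{\beta})$.
\end{construction}

\begin{obs}\label{absolute}
Let $M$ be a transitive model of ZFC$^-$ with $\omega_1^M = \omega_1^L$. The constructible sets of $M$ form an initial segment of $L$ which contains $L_{\omega_1^L}$, and the recursion above is absolute. So each tree $T_{\beta}$ defined in $M$ is the true $T_{\beta}$.
\end{obs}

\begin{lemma}\label{independent}
In $L$, any product of finitely many $T_{\beta}$ with distinct indices is ccc.
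\end{lemma}

\begin{proof}
Let $\mathcal{A}$ be a maximal antichain in $T(B^1) \times \cdots \times T(B^n)$, where the $B^i$ are distinct. Take a countable $X \prec L_{\omega_2}$ containing all of these objects and let $\delta = X \cap \omega_1$. The transitive collapse of $X$ is a level of $L$ in which $\delta$ is uncountable, so it is an element of $L_{\gamma(\delta)}$.

Thus $L_{\gamma(\delta)}$ contains the distinct sets $B^i \cap \delta$, the restrictions of the trees to height $\delta$, and the set $\mathcal{A} \cap X$. The last of these is predense in the product of the restrictions. By construction, every tuple of nodes on level $\delta$ extends a member of $\mathcal{A} \cap X$. Hence $\mathcal{A} \subseteq X$.
\end{proof}

The second ingredient separates sets of reals without adding a dominating function.

\begin{construction}
For an uncountable $Y \subseteq 2^{\omega}$ let $\mathbb{S}(Y)$ consist of the triples $p = (s_p, t_p, Y_p)$ of finite sets, with $s_p \subseteq \omega \times 2^{<\omega}$, $t_p \subseteq \omega \times 2^{\omega}$ and $Y_p \subseteq Y$, such that
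\begin{itemize}
\item if $(m, \sigma) \in s_p$ and $(m, z) \in t_p$ then $\sigma \nsubseteq z$; and
\item if $(m, z) \in t_p$ then $z \notin Y_p$.
\end{itemize}
A condition is extended by enlarging its three parts. A generic filter determines open sets $O_m$, where $O_m$ is generated by the $\sigma$ such that $(m, \sigma)$ occurs in some $s_p$ from the filter.
\end{construction}

The proof of (3) below follows Miller's compactness argument for eventually different forcing \cite{Mi}, which is axiomatized in \cite{Me}.

\begin{lemma}\label{separate}
\begin{enumerate}
\item $\mathbb{S}(Y)$ is $\sigma$-centered.
\item The set $\bigcap_m O_m$ contains uncountably many points of $Y$, and no ground model point outside $Y$.
\item Every unbounded family in $\omega^{\omega}$ remains unbounded after forcing with $\mathbb{S}(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $p$, choose $l$ which exceeds the lengths of the strings in $s_p$ and is so large that distinct reals occurring in $p$ have distinct restrictions to $l$. The \emph{type} of $p$ consists of $l$, the set $s_p$, and the sets obtained from $t_p$ and $Y_p$ by restricting all reals to $l$. There are countably many types, and the union of finitely many conditions of one type is a condition. This proves (1).

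If $z \in Y_p$ and $m < \omega$, we can add $(m, z \upharpoonright l)$ to $s_p$ for large $l$. So $p$ forces $z \in \bigcap_m O_m$. All but finitely many points of $Y$ can be added to $Y_p$. If $x \notin Y$, we can add $(m, x)$ to $t_p$ for any $m$ not occurring in $s_p$, and this forces $x \notin O_m$. Together with the ccc these remarks give (2).

For (3), consider a sequence $\{p_i\}_{i < \omega}$ of conditions of one type. Match the reals in different $p_i$ according to their restrictions to $l$. Passing to a subsequence, we may assume that each of the finitely many resulting sequences of reals converges, and is either constant or injective. Let $q$ have the common first part. Let $t_q$ consist of the limits of the entries of $t_{p_i}$, and let $Y_q$ consist of the constant entries of $Y_{p_i}$. Then $q$ is a condition.

Every $r \leq q$ is compatible with all but finitely many $p_i$. Indeed, a string which is not an initial segment of a limit point is eventually not an initial segment of the points converging to it. An injective sequence eventually avoids the finitely many reals in $r$. The constant entries of the $p_i$ already belong to $r$.

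Now let $\dot{f}$ name an element of $\omega^{\omega}$. For each type $\tau$ and each $n$ there is a number $g_{\tau}(n)$ such that no condition of type $\tau$ forces $\dot{f}(n) > g_{\tau}(n)$. Otherwise we could choose $p_i$ of type $\tau$ forcing $\dot{f}(n) > i$, and an $r \leq q$ deciding $\dot{f}(n)$ would contradict the previous paragraph. If a condition of type $\tau$ forces $h(n) \leq \dot{f}(n)$ for all $n \geq n_0$, where $h$ is in the ground model, then $h \leq^* g_{\tau}$. One function eventually dominates all the $g_{\tau}$, and (3) follows.
\end{proof}

\begin{construction}\label{iteration}
Over $L$, form a finite support iteration $\{\mathbb{P}_{\alpha}\}_{\alpha \leq \omega_2}$ with generic filter $G$. At stage $\alpha$, bookkeeping hands us $\mathbb{P}_{\alpha}$-names for an uncountable $Y_{\alpha} \subseteq 2^{\omega}$ and for a bit $\epsilon(\alpha) < 2$. We force with $\mathbb{S}(Y_{\alpha})$ and then with $T_{2\alpha + \epsilon(\alpha)}$, and we say that this tree is \emph{used} at stage $\alpha$.

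By the next lemma the iteration is ccc. Inductively, for $\alpha < \omega_2$ the poset $\mathbb{P}_{\alpha}$ has a dense subset of size $\aleph_1$ and forces CH. So the usual bookkeeping arranges that in $L[G]$
\begin{itemize}
\item each $Y \subseteq 2^{\omega}$ of size $\aleph_1$ is $Y_{\alpha}$ for cofinally many $\alpha$; and
\item each subset of $\omega_1$ is $\{\xi < \omega_1 : \epsilon(\omega_1 \cdot \eta + \xi) = 1\}$ for some $\eta < \omega_2$.
\end{itemize}
Put $C = \{\alpha < \omega_2 : \epsilon(\alpha) = 1\}$. Our model is $L[C]$.
\end{construction}

\begin{lemma}\label{unused}
Each $\mathbb{P}_{\alpha}$ is ccc, and forces that any product of finitely many distinct trees $T_{\beta}$, none of which is used before stage $\alpha$, is ccc.
\end{lemma}

\begin{proof}
We induct on $\alpha$, starting from Lemma \ref{independent}. A $\sigma$-centered forcing preserves the ccc of every poset. So the tree $T$ used at stage $\alpha$ is ccc when we force with it. So is $T \times Q$ for any product $Q$ of other unused trees, and therefore $Q$ remains ccc afterwards.

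Let $\alpha$ be a limit. Then $\mathbb{P}_{\alpha}$ is ccc, being a finite support limit. Suppose that $p$ forces that no factor of $Q$ is used before $\alpha$, and let $(p_i, q_i) \in \mathbb{P}_{\alpha} \times Q$ with $p_i \leq p$ for $i < \omega_1$. We may assume that the supports of the $p_i$ form a $\Delta$-system whose root lies below some $\gamma < \alpha$. By induction $p \upharpoonright \gamma$ forces that $Q$ is ccc. So two of the pairs $(p_i \upharpoonright \gamma, q_i)$ are compatible, and then so are the corresponding pairs $(p_i, q_i)$. Thus $p$ forces that $Q$ is ccc.
\end{proof}

\begin{lemma}\label{properties}
The model $L[C]$ has the same cardinals and cofinalities as $L$, and it satisfies the following.
\begin{enumerate}
\item $2^{\aleph_0} = \aleph_2$, and $2^{\lambda} = \lambda^+$ for all $\lambda \geq \aleph_1$.
\item $\mathfrak{b} = \aleph_1 < \mathfrak{d}$.
\item If $X, Y \subseteq 2^{\omega}$ are disjoint and of size $\aleph_1$, then some $G_{\delta}$ set misses $X$ and contains uncountably many points of $Y$.
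\item For $\alpha < \omega_2$ and $i < 2$, the tree $T_{2\alpha + i}$ has an uncountable branch if and only if $i = \epsilon(\alpha)$.
\item For $\delta < \omega_2$, neither $T_{2\delta}$ nor $T_{2\delta + 1}$ has an uncountable branch in $L[C \cap \delta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The model $L[C]$ lies between $L$ and its ccc extension $L[G]$, and it contains every subset of $\omega_1$ in $L[G]$. So it is enough to argue in $L[G]$. Counting names gives the upper bounds in (1). Cohen reals are added at cofinally many stages, so $\mathfrak{d} = 2^{\aleph_0} = \aleph_2$.

We claim that $\mathcal{F} = \omega^{\omega} \cap L$ is unbounded at each stage. The posets $\mathbb{S}(Y_{\alpha})$ preserve this by Lemma \ref{separate}, and forcing with a Suslin tree adds no reals. For limit stages we use a theorem of Judah and Shelah \cite{JS}, \cite[Section 6.5]{BJ}: if every countable subset of $\mathcal{F}$ is dominated by a member of $\mathcal{F}$, and $\mathcal{F}$ is unbounded at all stages of a finite support ccc iteration before a limit stage, then it is unbounded at that stage. This proves (2).

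For (3), take $\alpha$ with $X \in L[G_{\alpha}]$ and $Y = Y_{\alpha}$, and apply Lemma \ref{separate}. A used tree acquires an uncountable branch, while a normal ccc tree has none. So (4) follows from Lemma \ref{unused}. So does (5), since $L[C \cap \delta] \subseteq L[G_{\delta}]$.
\end{proof}

We can already dispose of the first uncountable cardinal.

\begin{theorem}\label{alephone}
In $L[C]$, if $A$ is countable and slender then every endomorphism of $A^{\omega_1}/{\sim}$ lifts to a row-finite matrix.
\end{theorem}

\begin{proof}
The pair $(\aleph_1, A)$ is admissible since $\aleph_1 < \mathfrak{d}$. By Lemma \ref{criterion} it suffices to refute a defect $(\Theta, a, F, g)$.

There is a $G_{\delta}$ set which misses $\im(F)$ and contains $g(y)$ for uncountably many $y$. If $\im(g)$ is countable then a singleton will do, and otherwise we use Lemma \ref{properties} (3). Write this set as a decreasing intersection of open sets $O_m$. The sets $D_m = F^{-1}[O_m]$ have empty intersection. By Lemma \ref{tail} there are $y$ and $m$ such that $g(y) \in O_m$ and $\Theta_y(a_{F^{-1}[U] \cap D_m}) = 0$ for every clopen $U$. In particular $\Theta_y(a_{F^{-1}[U]}) = 0$ for every clopen $U \subseteq O_m$. This contradicts $g(y) \in K_y(a, F)$.
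\end{proof}

\section{A descent through ultrapowers}\label{descent}

In this section $V = L[C]$, where either $C = \emptyset$ or $C$ comes from Construction \ref{iteration}. We fix $\kappa = \mu^+ \geq \aleph_2$ such that no cardinal $\leq \mu$ is weakly inaccessible. Toward a contradiction we suppose that some admissible pair $(\kappa, A)$ has a defect.

\begin{construction}
Let $\mathcal{H} = (L_{\kappa^{++}}[C], \in, C)$, whose universe is $H(\kappa^{++})$. It has a definable well-ordering, and $\kappa$ is definable in it. Take the first tuple $(A, \Theta, a, F, g)$ such that the underlying set of $A$ is an ordinal, $(\kappa, A)$ is admissible, and $(\Theta, a, F, g)$ is a defect. Each of these objects is definable in $\mathcal{H}$. Put
\[
\nu = \left\{
\begin{array}{ll}
\mu & \text{if } \cof(\mu) > \omega, \\
\aleph_2 & \text{if } \cof(\mu) = \omega.
\end{array}
\right.
\]
Let $N \prec \mathcal{H}$ consist of the elements which are definable from parameters in $\nu$.

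Either $\nu = \aleph_1$ or $\nu^{\aleph_0} = \nu$, so the countable subsets of $\nu$ have a cofinal family of size $\nu$. Let $N^*$ be the union of an elementary $\in$-chain of length $\omega_1$ of submodels of $\mathcal{H}$, each of size $\nu$ and including $\nu$. Then $N \subseteq N^*$, and
\begin{equation}\label{cover}
\text{each countable subset of } N^* \text{ is included in a countable element of } N^*.
\end{equation}
If $\nu \geq \aleph_2$ then $\nu \geq 2^{\aleph_0}$, and it follows that $N^*$ is closed under countable sequences.
\end{construction}

\begin{definition}
An ultrafilter $W$ on the algebra $\Po(\kappa) \cap N^*$ is \emph{good} if it contains no small set, and it contains a term of every sequence $\{S_n\}_{n < \omega} \in N^*$ with $\bigcup_n S_n = \kappa$.
\end{definition}

Good ultrafilters exist. For instance, take the sets containing a fixed $y$ with $\sup(N^* \cap \kappa) \leq y < \kappa$. For a good $W$ we form the ultrapower of $N$ by $W \cap N$, using the functions on $\kappa$ which belong to $N$. \L o\'s's theorem on ultrapowers holds, since the function choosing least witnesses is again in $N$.

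\begin{lemma}\label{ulam}
Let $W$ be good. Every $f: \kappa \rightarrow \nu$ in $N^*$ is constant on a member of $W$, and the ultrapower of $N$ by $W$ is well-founded.
\end{lemma}

\begin{proof}
The first claim is Ulam's argument. We treat $f: \kappa \rightarrow \rho$ by induction on the infinite cardinal $\rho \leq \nu$. The case $\rho = \omega$ holds by definition. In general it is enough to show that $f$ is bounded below $\rho$ on a member of $W$. If $\rho$ is singular, this follows from the induction hypothesis for $\cof(\rho)$.

Otherwise $\rho = \lambda^+$. Fix in $N^*$ a sequence of injections $e_{\alpha}: \alpha \rightarrow \lambda$, $\alpha < \rho$. If $f$ is not bounded on any member of $W$, then for each $\beta < \rho$ the function $t \mapsto e_{f(t)}(\beta)$ is defined and constant on a member of $W$. Two distinct $\beta$ give the same constant, which contradicts injectivity.

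Suppose that the ultrapower is ill-founded. Taking ranks, we get ordinal-valued $f_n \in N$ which descend modulo $W$. By (\ref{cover}) they belong to a countable set $\mathcal{D} \in N^*$ of ordinal-valued functions on $\kappa$. Let $f_n^*(t)$ be the order type of $\{h(t) : h \in \mathcal{D},\ h(t) < f_n(t)\}$. Then $f_n^*: \kappa \rightarrow \omega_1$ belongs to $N^*$, so it is constant on a member of $W$. These constants form a descending sequence of ordinals, which is absurd.
\end{proof}

Let $M_W$ be the transitive collapse of the ultrapower, let $j_W: N \rightarrow M_W$ be the elementary embedding, and let $y_W$ be the point represented by the identity. By Lemma \ref{ulam}, $j_W$ fixes all ordinals $\leq \nu$. Every element of $M_W$ is $j_W(f)(y_W)$ for some $f \in N$. So it is definable in $(M_W, \in, j_W(C))$ from $y_W$ and ordinals below $\nu$. Let $\Th(W)$ be the theory of this structure with constants for $y_W$ and for the ordinals below $\nu$.

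We have $M_W = L_{\beta}[j_W(C)]$, where $\beta$ is the height of $M_W$. There are two possibilities for $j_W(C)$.
\begin{itemize}
\item If $C = \emptyset$ or $\kappa > \aleph_2$, then $C \subseteq \nu$ and so $j_W(C) = C$. Here we put $\delta = 0$.
\item Otherwise $\nu = \aleph_1$, and we put $\delta = j_W(\omega_2)$, which is less than $\omega_2$. Let $\alpha < \delta$ and let $i$ be the value at $\alpha$ of the characteristic function of $j_W(C)$. By elementarity and Observation \ref{absolute}, $M_W$ contains an uncountable branch through $T_{2\alpha + i}$. So $j_W(C) = C \cap \delta$, by Lemma \ref{properties} (4).
\end{itemize}
Define $\rk(W) = (\delta, \beta)$, and order these pairs lexicographically.

\begin{definition}
A set is \emph{recoverable} from $M_W$ if it belongs to every transitive model of ZFC$^-$, whether a set or a proper class, which has $M_W$ as an element.
\end{definition}

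\begin{lemma}\label{compare}
Let $W$ and $W'$ be good. If $\Th(W')$ is recoverable from $M_W$ then $\rk(W') \leq \rk(W)$. If the ranks are equal then $M_{W'} = M_W$ and $j_{W'} = j_W$.
\end{lemma}

\begin{proof}
Let the ranks of $W$ and $W'$ be $(\delta, \beta)$ and $(\delta', \beta')$. The class $L[j_W(C)]$ contains $M_W$, so it contains $\Th(W')$. It therefore contains $M_{W'}$, which is the collapse of the term model of $\Th(W')$. If $\delta' > \delta$, then $M_{W'}$ contains an uncountable branch through $T_{2\delta + \epsilon(\delta)}$. This branch lies in $L[C \cap \delta]$, contrary to Lemma \ref{properties} (5). So $\delta' \leq \delta$.

Suppose that $\delta' = \delta$, so that $j_{W'}(C) = j_W(C)$. If $\beta' > \beta$ then $M_W \in M_{W'}$, and hence $\Th(W') \in M_{W'}$. In $M_{W'}$, list the formulas with one free variable in the language of this theory as $\{\varphi_{\xi}\}_{\xi < \nu}$. Then $\{\xi < \nu : \varphi_{\xi}(\xi) \notin \Th(W')\}$ is an element of $M_{W'}$ which no $\varphi_{\xi}$ defines. This is impossible, so $\beta' \leq \beta$.

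If the ranks are equal then the two structures are equal. So are the embeddings, because each element of $N$ is definable from ordinals which both embeddings fix.
\end{proof}

From now on $W$ is a good ultrafilter \emph{of least rank}. We write $M$, $j$ and $\mathbf{y}$ for $M_W$, $j_W$ and $y_W$. By \L o\'s's theorem, the point $z = j(g)(\mathbf{y})$ satisfies
\begin{equation}\label{thepoint}
M \models z \in K_{\mathbf{y}}(j(a), j(F)) \setminus \im(j(F)),
\end{equation}
where $K$ is computed from $j(\Theta)$. We will contradict this.

\begin{definition}
A \emph{generator} is a point $x = y_{W'}$, where $W'$ is good and has the same rank as $W$.
\end{definition}

If $x = y_{W'}$ is a generator then every element of $M$ is $j(f)(x)$ for some $f \in N$. For $S \in \Po(\kappa) \cap N$ we have $S \in W'$ if and only if $x \in j(S)$. The ultrapower depends only on $W' \cap N$, so distinct generators are separated by some set $j(S)$.

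\begin{definition}
A \emph{level} is either the number $2$ or, in case $\cof(\mu) = \omega$, an infinite cardinal $\rho < \mu$ which belongs to $N$. For a level $\rho$ let
$$\B_{\rho} = \{j(f)^{-1}[R] : f \in N,\ f: \kappa \rightarrow \rho,\ R \in M,\ R \subseteq j(\rho)\}.$$
For $b \in A^{\kappa} \cap N$ and $S \in \B_{\rho}$, let $m(b, S) = j(\Theta)_{\mathbf{y}}(j(b)_S)$, computed in $M$. We call $S \in \B_{\rho}$ \emph{null at level $\rho$} if $m(b, S') = 0$ for all such $b$ and all $S' \subseteq S$ in $\B_{\rho}$.
\end{definition}

Note that $\B_2 = \{j(S) : S \in \Po(\kappa) \cap N\}$. If $\rho$ is an infinite level then $2^{\rho} < \mu$, and by pairing, any two members of $\B_{\rho}$ can be written using the same $f$. So each $\B_{\rho}$ is a Boolean algebra including $\B_2$. For fixed $b$ and $f$, the function $R \mapsto \Theta_y(b_{f^{-1}[R]})$ is additive on $\Po(\rho)$ for almost all $y$. It follows that each $m(b, \cdot)$ is finitely additive, and that the null sets form an ideal.

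The image of $j$ consists of the elements of $M$ which are definable from $j(C)$ and ordinals below $\nu$. Hence $\B_{\rho}$ and its null ideal are computed from the satisfaction relation of $M$, and they are recoverable from $M$.

The next lemma is where the minimality of $W$ enters.

\begin{lemma}\label{realize}
Let $\rho$ be a level, and let $\U$ be an ultrafilter on $\B_{\rho}$ which contains no null set and is recoverable from $M$. Then there is a generator $x$ such that, for all $S \in \B_2$, we have $x \in S$ if and only if $S \in \U$.
\end{lemma}

\begin{proof}
For $S \subseteq \kappa$, $b \in A^{\kappa}$ and $f: \kappa \rightarrow \rho$ put
$$Y(S, b, f) = \{y : \Theta_y(b_{S \cap f^{-1}[R]}) = 0 \text{ for all } R \subseteq \rho\}.$$
Let $J$ consist of those $S \in \Po(\kappa) \cap N^*$ such that $Y(S, b, f) \in W$ for all $b, f \in N^*$. If $S' \subseteq S$ then $Y(S', b, f) = Y(S, b_{S'}, f)$, so $J$ is closed downward. As $2^{\rho} < \kappa$, it is also closed under finite disjoint unions and contains the small sets in $N^*$. Thus $J$ is an ideal.

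Let $\{D_n\}_{n < \omega} \in N^*$ be decreasing with empty intersection. We claim that some $D_n$ is in $J$. If not, pick $b_n, f_n \in N^*$ with $Y(D_n, b_n, f_n) \notin W$. By (\ref{cover}) the pairs $(b_n, f_n)$ belong to a countable set $\mathcal{D} \in N^*$ of pairs of the same kind. Let
$$\mathcal{C} = \{b_{f^{-1}[R]} : (b, f) \in \mathcal{D},\ R \subseteq \rho\}.$$
Either $\mathcal{C}$ is countable or $|\mathcal{C}|^{\aleph_0} \leq 2^{\rho} < \kappa$. By Lemma \ref{tail}, almost every $y$ lies in one of the sets $Y_n = \{y : \Theta_y(c_{D_n}) = 0 \text{ for all } c \in \mathcal{C}\}$. This sequence of sets is in $N^*$, so some $Y_n$ is in $W$. But $Y_n \subseteq Y(D_n, b_n, f_n)$, a contradiction.

If $S \in J \cap N$ then $j(S)$ is null at level $\rho$, by \L o\'s's theorem. So the family $\{S \in \Po(\kappa) \cap N : j(S) \in \U\}$, which is closed under finite intersections, is disjoint from $J$. Extend it to an ultrafilter $W'$ on $\Po(\kappa) \cap N^*$ which is disjoint from $J$. By what we have shown about $J$, the ultrafilter $W'$ is good.

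A sentence $\varphi(y_{W'}, \overline{\xi})$ is in $\Th(W')$ exactly when
$$\{t < j(\kappa) : (M, \in, j(C)) \models \varphi(t, \overline{\xi})\} \in \U.$$
So $\Th(W')$ is recoverable from $M$. Lemma \ref{compare} and the choice of $W$ give $\rk(W') = \rk(W)$, and $x = y_{W'}$ is as required.
\end{proof}

\begin{lemma}\label{countablecof}
The cardinal $\mu$ has cofinality $\omega$.
\end{lemma}

\begin{proof}
Otherwise $\nu = \mu$ and $j(\mu) = \mu$. A clopen subset of $2^{\mu}$ is coded by finitely many ordinals below $\mu$. So all clopen sets $U$ belong to $N$, and the clopen sets of $M$ are exactly the sets $j(U)$. By (\ref{thepoint}), the sets $j(F^{-1}[U])$ with $z \in j(U)$ generate a filter on $\B_2$ which contains no null set.

Go through $\B_2$ in the canonical well-ordering of $M$. Add each set to the filter if this introduces no null set, and add its complement otherwise. The result is an ultrafilter $\U$ with no null member. The recursion is absolute, so $\U$ is recoverable from $M$. Take $x$ as in Lemma \ref{realize}. Then $j(F)(x)$ lies in every clopen neighborhood of $z$, so $j(F)(x) = z$. This contradicts (\ref{thepoint}).
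\end{proof}

So $\nu = \aleph_2$ and $\kappa > 2^{\aleph_0}$. Moreover $N^*$ is closed under countable sequences, and hence $W$ is closed under countable intersections. The ordinals below $j(\mu)$ are no longer all named in $N$, and we make up for this by using the infinite levels.

\begin{lemma}\label{finite}
For each level $\rho$, the quotient of $\B_{\rho}$ by its null ideal is finite.
\end{lemma}

\begin{proof}
Otherwise there are pairwise disjoint $S_i \in \B_{\rho}$ and elements $b_i \in N$, for $i < \omega$, with $m(b_i, S_i) \neq 0$. Write $S_i = j(f_i)^{-1}[j(r_i)(\mathbf{y})]$, where $f_i: \kappa \rightarrow \rho$ and $r_i: \kappa \rightarrow \Po(\rho)$ are in $N$. Consider the set of $y$ for which the sets $S_i^y = f_i^{-1}[r_i(y)]$ are pairwise disjoint and $\Theta_y((b_i)_{S_i^y}) \neq 0$ for all $i$. It is a countable intersection of members of $W$, so it has size $\kappa$.

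There are fewer than $\kappa$ possibilities for the sequence $\{r_i(y)\}_{i < \omega}$. So one sequence $\{S_i^y\}_{i < \omega}$ occurs for $\kappa$ many of these $y$, contrary to Lemma \ref{specker}.
\end{proof}

\begin{lemma}\label{atoms}
For each level $\rho$ there is a finite set $X_{\rho}$ of generators such that $S \in \B_{\rho}$ is null at level $\rho$ if and only if $S \cap X_{\rho} = \emptyset$.
\end{lemma}

\begin{proof}
Let $S_0$ represent an atom of the finite quotient, and let $\U$ consist of the $S \in \B_{\rho}$ such that $S_0 \setminus S$ is null. This ultrafilter is recoverable from $M$, so Lemma \ref{realize} gives a generator $x$. It suffices to prove that $\U = \{S \in \B_{\rho} : x \in S\}$, for then the generators belonging to the various atoms form the required set. For $\rho = 2$ there is nothing more to do, so let $\rho$ be infinite.

We first show that for each $f: \kappa \rightarrow \rho$ in $N$ there is an $\alpha_f < j(\rho)$ with $j(f)^{-1}[\{\alpha_f\}] \in \U$. Pick $b$ and $S \subseteq S_0$ with $m(b, S) \neq 0$. By pairing we may write $S = j(f')^{-1}[R]$, where $f$ is constant on each fiber of $f'$. For almost all $y$ the map
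$$u \mapsto \Theta_y((u \circ f') \cdot b)$$
is a homomorphism $\Z^{\rho} \rightarrow A$, and so it depends on finitely many coordinates. If such a map is nonzero on the characteristic function of a set, then it is nonzero on the unit vector at some point of that set. Applying this in $M$, we see that some fiber of $j(f')$ inside $S$ is not null. That fiber is in $\U$, and $j(f)$ is constant on it.

Every ordinal below $j(\rho)$ is $j(f)(x)$ for some $f: \kappa \rightarrow \rho$ in $N$. Given such $f_1, \ldots, f_n$ and a relation $Q \subseteq \rho^n$ in $N$, put $S = \{t : (f_1(t), \ldots, f_n(t)) \in Q\}$. Then
$$(j(f_1)(x), \ldots, j(f_n)(x)) \in j(Q) \iff j(S) \in \U \iff (\alpha_{f_1}, \ldots, \alpha_{f_n}) \in j(Q).$$
So $k(j(f)(x)) = \alpha_f$ is a well-defined map $k: j(\rho) \rightarrow j(\rho)$ which preserves every relation $j(Q)$.

We claim that $k$ is the identity. Otherwise let $\lambda$ be the first ordinal moved. Ordinals $\leq \omega$ are definable, so $\lambda > \omega$. No ordinal below $j(\rho)$ is weakly inaccessible in $M$, and this leaves two cases.

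Suppose that $\lambda$ is the cardinal successor of $\lambda_0$ in $M$. Then $k(\lambda)$ is the cardinal successor of $k(\lambda_0) = \lambda_0$, so $k(\lambda) = \lambda$.

Suppose instead that $M \models \cof(\lambda) < \lambda$, where a successor ordinal has cofinality $1$. Fix $s \in N$ such that $\alpha = \sup_{i < \cof(\alpha)}(s(\alpha, i) + 1)$ for $0 < \alpha < \rho$. The relations $\cof(\alpha) = \gamma$ and $s(\alpha, i) = \gamma$ are preserved by $k$, and $k$ fixes all ordinals below $\lambda$. So $j(s)$ assigns the same sequence to $k(\lambda)$ as to $\lambda$, and again $k(\lambda) = \lambda$. This proves the claim.

Thus $\alpha_f = j(f)(x)$ for every $f$. Hence $j(f)^{-1}[R] \in \U$ if and only if $j(f)(x) \in R$, as required.
\end{proof}

\begin{lemma}\label{stable}
For every level $\rho$ we have $X_{\rho} \subseteq X_2$.
\end{lemma}

\begin{proof}
Let $x \in X_{\rho}$. Since $\B_2$ separates generators, there is an $S \in \B_2$ whose intersection with $X_{\rho} \cup X_2$ is $\{x\}$. Then $S$ is not null at level $\rho$, so $m(b, S') \neq 0$ for some $b$ and some $S' \subseteq S$ in $\B_{\rho}$. We must have $x \in S'$. So $S \setminus S'$ is null at level $\rho$, and $m(b, S) = m(b, S') \neq 0$. Therefore $S$ is not null at level $2$, and $x \in X_2$.
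\end{proof}

We can now finish the descent.

\begin{theorem}\label{large}
Let $V = L[C]$, where $C = \emptyset$ or $C$ comes from Construction \ref{iteration}. Suppose that $\kappa \geq \aleph_2$ is regular, that no cardinal $\leq \kappa$ is weakly inaccessible, and that $(\kappa, A)$ is admissible. Then every endomorphism of $\tails{A}$ lifts to a row-finite matrix.
\end{theorem}

\begin{proof}
The cardinal $\kappa$ is a successor, say $\kappa = \mu^+$. By Lemma \ref{criterion} it remains only to refute the assumption made at the start of this section.

By (\ref{thepoint}), the point $z$ lies outside the finite set $j(F)[X_2]$. So, again by (\ref{thepoint}), there is in $M$ a clopen set $U$ disjoint from $j(F)[X_2]$ such that $S = j(F)^{-1}[U]$ has $j(\Theta)_{\mathbf{y}}(j(a)_S) \neq 0$.

By Lemma \ref{countablecof} there is in $N$ a sequence $\{\mu_n\}_{n < \omega}$ of infinite cardinals cofinal in $\mu$. The ordinals $j(\mu_n)$ are cofinal in $j(\mu)$, so $U$ depends only on coordinates below some $j(\mu_n)$. Let $\rho$ be the cardinal $2^{\mu_n}$, which is a level. Coding $F(t) \upharpoonright \mu_n$ by an ordinal below $\rho$, we see that $S \in \B_{\rho}$. By Lemma \ref{stable} the set $S$ misses $X_{\rho}$, so it is null at level $\rho$ by Lemma \ref{atoms}. But $m(a, S) \neq 0$, and this is the desired contradiction.
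\end{proof}

\begin{proof}[Proof of Theorem \ref{inL}]
In $L$ every weakly inaccessible cardinal is inaccessible. Also $\kappa > 2^{\aleph_0}$, so $(\kappa, A)$ is admissible. Apply Theorem \ref{large} with $C = \emptyset$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Begin with a model of $V = L$ which has no inaccessible cardinal, and pass to the model $L[C]$ of Construction \ref{iteration}. It has no weakly inaccessible cardinal. The case $\kappa = \aleph_1$ is Theorem \ref{alephone}. Since $\mathfrak{b} = \aleph_1$, the pair $(\aleph_2, A)$ is admissible for countable slender $A$. Since $2^{\aleph_0} = \aleph_2$, the pair $(\kappa, A)$ is admissible whenever $\kappa > \aleph_2$ and $A$ is slender with $|A| < \kappa$. Now apply Theorem \ref{large}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{consequences}]
Let $\kappa = \mu^+$ and fix an injective $F: \kappa \rightarrow 2^{\mu}$. A finitely supported row of integers is determined by its sums over the $\mu$ sets $F^{-1}[U]$, with $U$ clopen. So two row-finite matrices which induce the same endomorphism of $\tails{\Z}$ agree in almost all rows.

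For (1), lift a projection to a row-finite matrix $\Delta$. Each column has small support, since $\Delta$ respects $\sim$. So the graph on $\kappa$ which joins $x$ to $y$ when $e_{y, x} \neq 0$ has small components, and $\Delta$ is block diagonal along them. The matrices $\Delta^2$ and $\Delta$ agree in almost all rows. After replacing a small set of blocks by zero, we may assume that $\Delta^2 = \Delta$.

The block on a component $I$ is dual to a projection of the free abelian group on $I$. Its image is therefore isomorphic to $\Z^{J_I}$, where $|J_I| \leq |I|$. Let $J$ be the disjoint union of the sets $J_I$. Our summand is isomorphic to $\Z^J$ modulo the elements of small support. This group is zero if $J$ is small, and is isomorphic to $\tails{\Z}$ otherwise.

For (2), an element of $\tails{\Z}$ is the same thing as a partition of unity in $\Po(\kappa)/[\kappa]^{<\kappa}$ indexed by $\Z$. So a countably complete endomorphism of the Boolean algebra induces an endomorphism of $\tails{\Z}$, which lifts to a row-finite matrix. For almost all $y$, the sum of row $y$ over each set $F^{-1}[U]$ is $0$ or $1$, and its total sum is $1$. Such a row has a single nonzero entry, equal to $1$. Let $t(y)$ be its position, and define $t$ arbitrarily at the remaining $y$.
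\end{proof}

\end{document}
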